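\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Nonrepetitive colorings of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of the vertices or edges of a graph is nonrepetitive if no path reads the same block of colors twice in a row. Alon et al.\ (2002) showed that $O(\Delta^2)$ colors suffice when the maximum degree is $\Delta$. Kozik and Micek (2013) showed that the vertices of a tree can be colored from lists of size $O(\Delta^{1+\varepsilon})$. We prove that a nearly linear number of colors suffices for all graphs of bounded degeneracy. More precisely, a graph with spectral radius $\lambda$ has nonrepetitive vertex and edge colorings with $\lambda^2(\log\Delta)^{O(1)}$ colors, and the exponent $2$ is optimal. For $d$-degenerate graphs this is $d\Delta(\log\Delta)^{O(1)}$. We also prove that for planar graphs, and for every class excluding a minor, lists of size $O(\Delta)$ suffice for vertices and for edges. For edges this is the exact order of magnitude.
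\end{abstract}

\maketitle

\section{Introduction}

A \emph{repetition} is a nonempty sequence whose first half equals its second half. Thue \cite{Thue} showed that with three symbols one can write arbitrarily long sequences in which no block of consecutive terms is a repetition. This remains possible when each term must come from its own list of four symbols \cite{GPZ,GKM}, and Rosenfeld \cite{Ros26} has recently reduced four to three.

A coloring of the vertices (or edges) of a graph $G$ is \emph{nonrepetitive} if the colors along no simple path form a repetition. The least number of colors needed is the \emph{Thue number} $\pi(G)$ for vertices and the \emph{Thue index} $\pi'(G)$ for edges. The list versions $\pi_l(G)$ and $\pi'_l(G)$ are the least $k$ such that a nonrepetitive coloring can be chosen from any lists of size $k$. We write $\Delta$ for the maximum degree and assume $\Delta\geq2$.

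\begin{theorem}[Alon et al.\ \cite{AGHR}]\label{thm:alon}
Every graph satisfies $\pi(G)=O(\Delta^2)$ and $\pi'(G)=O(\Delta^2)$. There are graphs with $\pi(G)=\Omega(\Delta^2/\log\Delta)$.
\end{theorem}

The upper bounds also hold for lists; see \cite{DJKW,Ros20} for better constants. Clearly $\pi'(G)\geq\Delta$, and Alon et al.\ asked whether $\pi'(G)=O(\Delta)$.

Much smaller bounds hold under structural assumptions. The Thue number is bounded for graphs of bounded treewidth \cite{KP}, for planar graphs, and for graphs excluding a topological minor \cite{DEJWW}. Sparsity alone does not bound it: the $1$-subdivision of $K_n$ is $2$-degenerate and needs $\Omega(\sqrt n)$ colors \cite{NOW}. For general graphs of bounded degeneracy we know of no published bound below $\Delta^2$.

Our first result replaces $\Delta$ in Theorem~\ref{thm:alon} by the \emph{spectral radius} $\lambda$, the largest eigenvalue of the adjacency matrix. Recall that $\sqrt\Delta\leq\lambda\leq\Delta$, and that $\lambda\leq2\sqrt{d\Delta}$ for $d$-degenerate graphs \cite{Hayes}.

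\begin{theorem}\label{thm:spectral}
Every graph satisfies
\[
\pi(G)=O(\lambda^2\log^5\Delta)\qquad\text{and}\qquad\pi'(G)=O(\lambda^2\log^8\Delta).
\]
In particular, both parameters are $O(d\Delta\log^8\Delta)$ for $d$-degenerate graphs.
\end{theorem}

As functions of $\lambda$, both bounds are optimal up to the logarithmic factors. For vertices this follows from Theorem~\ref{thm:alon}, and for edges from stars. Moreover, for graphs of bounded degeneracy Theorem~\ref{thm:spectral} answers the question of Alon et al.\ positively, up to a polylogarithmic factor.

With lists, the degree matters even for trees. Fiorenzi et al.\ \cite{FOOZ} found trees with $\pi_l(T)=\Omega(\log\Delta/\log\log\Delta)$, and $\pi_l$ is also unbounded for pathwidth $2$ \cite{GJKM}. The starting point of this paper is the following upper bound.

\begin{theorem}[Kozik and Micek \cite{KM}]
For each fixed $\varepsilon>0$, every tree satisfies $\pi_l(T)=O(\Delta^{1+\varepsilon})$.
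\end{theorem}

Its proof uses the fact that a path in a rooted tree consists of two vertical pieces. Wood \cite[Open Problem 4.22]{Wood} asked whether even $O(\Delta^{2-\varepsilon})$ holds for bounded treewidth, and noted that treewidth $2$ was open. Our second result is a linear bound for every proper minor-closed class.

\begin{theorem}\label{thm:list}
For every graph $X$ there is a constant $c$ such that every graph $G$ with no $X$-minor satisfies $\pi_l(G)\leq c\Delta$ and $\pi'_l(G)\leq c\Delta$.
\end{theorem}

Thus $\pi'_l(G)=\Theta(\Delta)$ for all these graphs, planar graphs included. For graphs of treewidth $k$ the proof gives $c=k^{O(1)}$.

Two questions are left open. We do not prove Theorem~\ref{thm:spectral} for lists. Also, for vertex colorings we have no matching lower bounds for a fixed degeneracy or a fixed excluded minor.

The two theorems face the same difficulty. In a sparse graph only about $\lambda^{2t}$ paths on $2t$ vertices pass through a typical vertex, but a few vertices lie on about $\Delta^{2t}$ of them. The Local Lemma fails at those vertices. For Theorem~\ref{thm:spectral} we let a random coloring contain repetitions, and show that they are spread thinly enough to be removed by a few more colors. For Theorem~\ref{thm:list} we color the overloaded vertices first, extending the root-to-leaves strategy of \cite{KM}.

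\section{Proofs}

Graphs are finite and simple, and $y_+=\max\{y,0\}$. Both proofs use a weighted form of the counting argument of Rosenfeld \cite{Ros20}; see also Wanless and Wood \cite{WW}.

Let each element of a finite set $U$ have a list of $\ell$ colors. A \emph{pattern of order} $k\geq1$ is a set of colorings of a nonempty set $S\subseteq U$, its \emph{support}, with the following property. Each $u\in S$ lies in a $k$-element set $D\subseteq S$ such that no two colorings of the pattern agree on $S\setminus D$. For example, $k$ equations $\varphi(v)=\varphi(w)$ whose pairs $vw$ form a forest define a pattern of order $k$. Indeed, root each tree away from $u$ and let $D$ consist of the non-roots. A \emph{term} is $c\geq0$ times the indicator of a pattern. Its \emph{cost} is $c(2/\ell)^k$, where $k$ is the order.

\begin{lemma}\label{lem:count}
Let $\cX$ be a finite family of finite sums of terms. Suppose that the terms of each $\Psi\in\cX$ have total cost at most $1/2$. Suppose also that, for each $u\in U$, the terms in all members of $\cX$ whose support contains $u$ have total cost at most $1/2$. Then some coloring $\varphi$ from the lists satisfies $\Psi(\varphi)<1$ for all $\Psi\in\cX$.
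\end{lemma}

\begin{proof}
For $S\subseteq U$, let $\Psi^S$ be the sum of the terms of $\Psi$ with support inside $S$. For $\cY\subseteq\cX$ put
\[
Z(S,\cY)=\sum_\varphi\prod_{\Psi\in\cY}\bigl(1-\Psi^S(\varphi)\bigr)_+,
\]
where $\varphi$ ranges over the colorings of $S$. We prove by induction on $|S|+|\cY|$ that for $u\in S$ and $\Psi\in\cY$,
\[
\text{(a) } Z(S,\cY)\geq\tfrac\ell2 Z(S-u,\cY),\qquad
\text{(b) } Z(S,\cY)\geq\tfrac12 Z(S,\cY-\Psi).
\]
Since $Z(\emptyset,\cX)=1$, statement (a) gives $Z(U,\cX)>0$, as required. We use two facts. Shrinking $S$ can only increase the factors of the product. Also, if a pattern has support inside $S$ and $D$ is as in its definition, then a coloring of $S\setminus D$ has at most one extension to $S$ in which the pattern occurs.

For (b), use $(1-\Psi^S)_+\geq1-\Psi^S$. A term of $\Psi^S$ with coefficient $c$ and order $k$ subtracts from $Z(S,\cY-\Psi)$ at most
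\[
cZ(S\setminus D,\cY-\Psi)\leq c(2/\ell)^kZ(S,\cY-\Psi).
\]
The first hypothesis now gives (b).

For (a), sum the following inequality over the colorings of $S$:
\[
\prod_\Psi(1-\Psi^S)_+\geq\prod_\Psi(1-\Psi^{S-u})_+-\sum_\Psi(\Psi^S-\Psi^{S-u})\prod_{\Psi'\neq\Psi}(1-\Psi'^{\,S-u})_+ .
\]
The first product on the right gives $\ell Z(S-u,\cY)$. For a term of $\Psi^S-\Psi^{S-u}$, take $D\ni u$. This term subtracts at most
\[
cZ(S\setminus D,\cY-\Psi)\leq 2c(2/\ell)^{k-1}Z(S-u,\cY)=\ell\cdot c(2/\ell)^kZ(S-u,\cY).
\]
The second hypothesis now gives (a).
\end{proof}

We also need a result of K\"undgen and Pelsmajer \cite{KP}, in the form stated in \cite{DEJWW}.

\begin{lemma}\label{lem:KP}
Any finite interval of integers has a $4$-coloring with the following property. If $|a_i-a_{i+1}|\leq1$ for all $i$ and the colors of $a_1,\ldots,a_{2t}$ form a repetition, then $a_i=a_{t+i}$ for all $i\leq t$.
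\end{lemma}

In such a coloring, integers at distance $1$ or $2$ have different colors, as the sequences $(a,a+1)$ and $(a,a+1,a+2,a+1)$ show.

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
We may assume that $G$ is connected. Let $x$ be a positive eigenvector for $\lambda$. Then
\begin{equation}\label{eq:perron}
\sum_{\text{walks }v_0\ldots v_s\text{ with }v_0=v}x(v_s)=\lambda^sx(v).
\end{equation}
Put
\[
L=\lceil\log_2\lambda\rceil,\qquad N=66L^2,\qquad \ell=\lceil2^{12}N\lambda^2\rceil,
\]
and note that $\Delta\leq\lambda^2\leq4^L$. The \emph{height} of $v$ is $h(v)=\lfloor\log_2x(v)\rfloor$, and its \emph{layer} is $\lfloor h(v)/L\rfloor$. By \eqref{eq:perron}, the values of $x$ at adjacent vertices differ by a factor of at most $\lambda$. So their layers differ by at most $1$.

We treat vertices and edges together, calling the objects to be colored \emph{elements}. A \emph{$t$-path} is a path with $2t$ elements. In the vertex case it is $v_1\ldots v_{2t}$ and we put $I=\{1,\ldots,t\}$. In the edge case it is $v_0\ldots v_{2t}$ and we put $I=\{0,\ldots,t\}$. Its \emph{halves} are $(v_i)_{i\in I}$ and $(v_{t+i})_{i\in I}$. It is \emph{balanced} if $h(v_i)=h(v_{t+i})$ for all $i\in I$.

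Consider a $t$-path with $m$ edges, first vertex $p$ and last vertex $p'$. A vertex $y$ is \emph{low} on it if
\[
\lambda^m x(y)^2\leq4^{t+2}\lambda^{2t}x(p)x(p').
\]
Fix the position of $y$ and apply \eqref{eq:perron} to the two walks from $y$ to the ends. This shows that
\begin{equation}\label{eq:low}
\text{a given vertex is low on at most $(2t+1)4^{t+2}\lambda^{2t}$ $t$-paths.}
\end{equation}
A balanced $t$-path has $x(p')\geq x(p)/(4\lambda)$ in the vertex case and $x(p')\geq x(p)/2$ in the edge case. Hence
\begin{equation}\label{eq:balanced}
\text{on a balanced $t$-path, every vertex $y$ with $x(y)\leq2^{t+1}x(p)$ is low.}
\end{equation}
Call a $t$-path \emph{flat} if each of its elements is a low vertex or an edge with a low end.

Let $\varphi$ be a coloring of the elements. A vertex $y'$ is a \emph{$t$-partner} of $y$ if, for some $s\leq t$, there is a balanced $s$-path repetitive under $\varphi$ on which $y=v_i$ is low and $y'=v_{s+i}$. A vertex with more than $N$ $t$-partners is \emph{$t$-crowded}.

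Let $n=\max\{1,\lfloor t/L\rfloor\}$, so that $t\leq2Ln$. Suppose that a walk of at most $t$ steps starts in a layer $a$ and visits the layers $a,\ldots,a+n-1$. Its first vertices $y_1,\ldots,y_n$ in these layers form a \emph{$t$-chain}.

\begin{claim}
There is a coloring $\varphi$ of the elements with $\ell$ colors such that no flat path is repetitive and, for every $t\leq|V(G)|$, no $t$-chain consists of $t$-crowded vertices.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that under some coloring a $t$-chain $y_1,\ldots,y_n$ consists of $t$-crowded vertices. We extract a \emph{witness}: a forest of at least $8tL$ valid equations between colors, together with a record of its construction. We maintain a set $F$ of vertices that contains all vertices involved in the equations. Initially $F=\{y_1,\ldots,y_n\}$. Each step adds some number $s\geq1$ of equations and at most $2s$ vertices, and we stop once there are at least $8tL$ equations. So before each step
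\[
|F|\leq n+16tL\leq33L^2n=Nn/2.
\]

Call a layer \emph{sparse} if, for every $r\geq0$, the layers within distance $r$ of it contain at most $N(2r+1)$ vertices of $F$. One of the $n$ layers of the chain is sparse. Otherwise they are covered by intervals of layers on which $F$ has density above $N$. A minimal subcover uses each layer at most twice, giving $2|F|>Nn$.

Let $y$ be the first vertex of the chain in a sparse layer. Its $t$-partners lie in that layer, so one of them, $y'$, is outside $F$. Take a path $P$ showing that $y'$ is a $t$-partner of $y$. There are two cases.

\emph{Case 1. The second half of $P$ avoids $F$.} Say $P$ is an $s$-path. Record $P$, add its vertices to $F$, and add the $s$ equations saying that it is repetitive. Since $y$ is low on $P$, \eqref{eq:low} bounds the number of possible records.

\emph{Case 2. The second half of $P$ meets $F$.} Let $z_1\ldots z_{s+1}$ be a shortest subpath of the second half from $z_1=y'$ to a vertex $z=z_{s+1}$ of $F$. Let $u_1\ldots u_{s+1}$ be the corresponding subpath of the first half, so $u_1=y$. Record both and add their vertices to $F$. For $i\leq s$ add the equation $\varphi(u_i)=\varphi(z_i)$ in the vertex case, or $\varphi(u_iu_{i+1})=\varphi(z_iz_{i+1})$ in the edge case.

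The layer of $z$ is within distance $s$ of the layer of $y$, so there are at most $N(2s+1)$ choices for $z$. One subpath leads from $y$ to height $h(z)$, and the other from $z$ to height $h(y)$. By \eqref{eq:perron}, given $z$ they can be chosen in at most
\[
\frac{\lambda^sx(y)}{2^{h(z)}}\cdot\frac{\lambda^sx(z)}{2^{h(y)}}\leq4\lambda^{2s}
\]
ways. This is where we need $P$ to be balanced.

In both cases, the second-half element of each new equation occurs in no other equation so far. So the equations form a forest. The vertex $y$ is determined by the earlier record. Hence a step adding $s$ equations has at most
\[
(2s+1)(4N+4^{s+2})\lambda^{2s}\leq(256N\lambda^2)^s
\]
possible outcomes. Summing over the compositions of $k$, a given chain has at most $(512N\lambda^2)^k$ witnesses with $k$ equations, over all colorings. Their total cost as patterns is at most $4^{-k}$.

Apply Lemma~\ref{lem:count}, with one indicator for each witness and one for the repetition on each flat path. A witness lies within distance $3t$ of $y_1$. So the witnesses involving a given element come from at most $\Delta^{3t+1}\Delta^{t+1}\leq2^{12tL}$ $t$-chains. Their total cost is at most
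\[
\sum_{t\geq1}2^{12tL}\sum_{k\geq8tL}4^{-k}<\frac14.
\]
By \eqref{eq:low}, the flat paths through a given element have total cost at most $2\sum_{t\geq1}(512\lambda^2/\ell)^t<1/4$. The lemma gives a coloring in which none of these patterns occurs.
\end{proof}

Fix this $\varphi$. Draw an arc from each vertex $y$ to all its $t$-partners, for every $t$ such that $y$ is not $t$-crowded. The sets of $t$-partners are nested, so all outdegrees are at most $N$. The resulting graph is $2N$-degenerate and has a proper coloring $\psi$ with $2N+1$ colors.

Color the layers by Lemma~\ref{lem:KP}. Let the \emph{label} $\beta(v)$ consist of the color of the layer of $v$, the residue of $h(v)$ modulo $L$, and $\psi(v)$. There are $O(L^3)$ labels. In the vertex case give $v$ the color $(\varphi(v),\beta(v))$. In the edge case give $uv$ the color $(\varphi(uv),\{\beta(u),\beta(v)\})$. This uses $O(\lambda^2L^5)$ and $O(\lambda^2L^8)$ colors, respectively.

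Suppose that a $t$-path $P$ is repetitive. By the Claim it is not flat. We first show that
\begin{equation}\label{eq:labels}
\beta(v_i)=\beta(v_{t+i})\quad\text{for all }i\in I.
\end{equation}
In the vertex case this is immediate. In the edge case, equality for one $i$ propagates to all $i$. If there is none, then $\beta(v_{i-1})=\beta(v_{t+i})$ and $\beta(v_i)=\beta(v_{t+i-1})$ for $1\leq i\leq t$. So each half alternates between the same two distinct labels. Since $\beta(v_0)\neq\beta(v_t)$, the number $t$ is odd and all of $P$ alternates. Vertices two steps apart on $P$ then have the same layer and the same height. Thus $v_0,v_2,\ldots,v_{2t}$ all have the same height and are low, so $P$ is flat. This contradiction proves \eqref{eq:labels}.

By \eqref{eq:labels} and Lemma~\ref{lem:KP}, $P$ is balanced. As it is not flat, \eqref{eq:balanced} gives a vertex with $x$-value above $2^{t+1}x(p)$. By balance, the first half has a vertex with $x$-value above $2^tx(p)$. The layer of the first such vertex exceeds the layer of $p$ by at least $\lfloor t/L\rfloor$. So the vertices before it, which are all low, contain a $t$-chain. Some vertex $v_i$ of this chain is not $t$-crowded, and $v_{t+i}$ is one of its $t$-partners. Hence $\psi(v_i)\neq\psi(v_{t+i})$, contradicting \eqref{eq:labels}.
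\end{proof}

With lists we cannot force repetitive paths to be balanced, so Theorem~\ref{thm:list} needs a different argument. It rests on a fractional version of a perfect elimination ordering. The name is borrowed from the fraternal augmentations of Ne\v set\v ril and Ossona de Mendez \cite{NO}.

A \emph{$K$-fraternal weighting} of a finite set $V$ is a pair of functions $J,H\colon V\times V\to[0,1]$ with $J\leq H$ and $J(v,v)=1$ such that, for all $u,a,b\in V$,
\begin{gather}
\sum_wH(u,w)\leq K,\label{eq:F1}\\
J(u,a)J(u,b)\leq K\max\{H(u,a)J(a,b),\ H(u,b)J(b,a)\}.\label{eq:F2}
\end{gather}
Two elements $v,w$ are \emph{tied} if $J(v,w)=1$ or $J(w,v)=1$. For a weighting \emph{of a graph} we require adjacent vertices to be tied.

For example, take a perfect elimination ordering of a chordal graph with clique number $k+1$. Let $J(v,w)=H(v,w)$ be $1$ if $w=v$ or $w$ is a later neighbor of $v$, and $0$ otherwise. This shows that graphs of treewidth $k$ have $(k+1)$-fraternal weightings.

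\begin{lemma}\label{lem:core}
Let $(J,H)$ be a $K$-fraternal weighting of $V$. Put $\Lambda=16^8K^{17}$ and $\gamma=1/(10^6\Lambda K)$. Let $\mu\colon V\to\{1,4,4^2,\ldots\}$ satisfy
\begin{equation}\label{eq:mu}
\sum_v\mu(v)H(v,w)\leq16K\mu(w)\quad\text{for all }w\in V.
\end{equation}
Let $A\subseteq V$ and $q\geq1$. Then from any lists of size at least $128q$ one can choose a coloring $\varphi$ of $V$ with the following property. Let $v_1,\ldots,v_{2t}$ be distinct, with consecutive ones tied. Suppose that there are exactly $s$ indices $i\leq t$ with $v_i,v_{t+i}\in A$, and that $\varphi(v_i)=\varphi(v_{t+i})$ for each of them. Then
\begin{equation}\label{eq:core}
q^s\gamma^{2t}\leq4\prod_{i=1}^{2t-1}\max\left\{\frac{\mu(v_i)}{\mu(v_{i+1})},\frac{\mu(v_{i+1})}{\mu(v_i)}\right\}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu(v)=4^{h(v)}$ and call $h(v)$ the \emph{level} of $v$. We color level by level from the top. At each element we keep a weighted count of partial repetitions bounded. These partial repetitions may have gaps, which lets us bound the counts at low elements by the counts at higher ones.

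\smallskip\noindent\textbf{Sketches.}
Put $\rho(v,w)=\max\{1,\mu(v)/\mu(w)\}$. By \eqref{eq:mu}, $\rho H\leq16K$. Add a symbol $\infty$ with $h(\infty)=\infty$ and $J(v,\infty)=1$. Given $u\in V$ and two distinct members of $V\cup\{\infty\}$, we can name them $a$ and $b$ so that $a\in V$ and
\begin{equation}\label{eq:heir}
J(u,a)^9J(u,b)^9\rho(u,a)^8\leq\Lambda H(u,a)J(a,b)^9.
\end{equation}
This follows from \eqref{eq:F2}, or from $J\leq H$ if $b=\infty$. Fix such a choice for every $u$ and every unordered pair, and call $a$ the \emph{heir} of $u$.

A \emph{sketch} $W$ consists of:
\begin{itemize}
\item an integer $t$ with $1\leq t\leq|V|/2$;
\item a sequence $\infty,z_1,\ldots,z_m,\infty$, where $m\geq1$ and the $z_i\in V$ are distinct, placed at integer positions $0=p_0<\cdots<p_{m+1}=2t+1$;
\item a direction for each \emph{link} between consecutive entries, the first and last links being directed to $\infty$.
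\end{itemize}
A link $v\to w$ between positions at distance $r$ has weight
\[
\omega(v,w,r)=\mu(v)J(v,w)^9/r^2.
\]

A \emph{source} is an element with both links directed away from it. If $m\geq2$, we may \emph{suppress} a source $u$: delete it and join its two neighbors by a link directed away from the heir $a$. The \emph{penalty} for this is $\rho(u,a)^6$. Two sources are never consecutive, and suppressing one does not affect the links of the other. So suppressions commute. Let $R_j(W)$ be the result of suppressing sources of level at most $j$ for as long as possible.

Define
\[
I_j(v,w)=64^{(\min\{h(v),j+1\}-\min\{h(w),j+1\})_+},\qquad
f_j(z)=\exp\sum_{i\leq j}2^{-|h(z)-i|}.
\]
Then $1\leq f_j<21$. Let $w_j(W)$ be the product of:
\begin{itemize}
\item the weights of the links of $W$;
\item $\gamma f_j(z)/\mu(z)$ for each element $z$ of $W$;
\item the penalties paid in forming $R_j(W)$;
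\item $I_j(v,w)$ for each link $v\to w$ of $R_j(W)$.
\end{itemize}
We have $I_j\leq\rho^3$ and $I_j(u,b)\leq I_j(u,a)I_j(a,b)$. Hence
\[
I_j(u,a)I_j(u,b)\leq\rho(u,a)^6I_j(a,b),
\]
so a penalty makes up for the factors lost in a suppression. Also $I_j\geq I_{j-1}$. Therefore
\begin{equation}\label{eq:mono}
w_j(W)\geq w_{j-1}(W)\exp\sum_{z\in W}2^{-|h(z)-j|}.
\end{equation}
Moreover, \eqref{eq:mono} holds with an extra factor $64$ on the right if $R_j(W)$ has a link $v\to w$ with $h(v)>j\geq h(w)$.

A \emph{pair} of $W$ consists of two of its elements that lie in $A$ and whose positions differ by $t$. The pairs are disjoint. Given a partial coloring, let $g(W)$ be the product, over the fully colored pairs, of $q$ if the two colors agree and $0$ if not.

At \emph{stage $j$}, exactly the elements of level greater than $j$ are colored. Put
\[
n_j(z)=4^{-j-|h(z)-j|},\qquad \Phi_j(z)=n_j(z)\sum_{W\ni z}w_j(W)g(W).
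\]
We will maintain
\begin{equation}\label{eq:inv}
\Phi_j(z)\leq2\ \text{ if }h(z)\leq j,\qquad
\Phi_j(z)\leq4-2^{j+1-h(z)}\ \text{ if }h(z)\geq j.
\end{equation}

\smallskip\noindent\textbf{Collapsing segments.}
A \emph{segment} is the part of a sketch between two of its entries. It \emph{collapses} to a link if suppressing all its interior elements, in some order, is possible and yields that link. Its weight is the product of its link weights, the penalties paid, and $21\gamma/\mu(u)$ for each interior element $u$.

\begin{claim}
Fix $v\in V$ and $w\in V\cup\{\infty\}$ at positions $r$ apart. The segments collapsing to $v\to w$ have total weight at most $2\omega(v,w,r)$. Those in which a given $u$ is suppressed last have total weight at most
\begin{equation}\label{eq:last}
588\gamma\Lambda\,\frac{\mu(u)H(u,v)}{\mu(v)\rho(u,v)^2}\,\omega(v,w,r).
\end{equation}
\end{claim}

\begin{proof}[Proof of the Claim]
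We use induction on $r$. If $u$ is suppressed last, then $v$ is its heir, and the two sides of $u$ collapse to $u\to v$ and $u\to w$. So these segments weigh at most
\[
\sum_{r_1+r_2=r}2\omega(u,v,r_1)\cdot2\omega(u,w,r_2)\cdot\frac{21\gamma\rho(u,v)^6}{\mu(u)}.
\]
Now \eqref{eq:last} follows from \eqref{eq:heir} and $\sum_{r_1+r_2=r}(r_1r_2)^{-2}\leq7/r^2$. By \eqref{eq:mu}, the sum of \eqref{eq:last} over $u$ is at most $\omega(v,w,r)$. The segment with no interior contributes another $\omega(v,w,r)$.
\end{proof}

For $h(z)\leq j$, say that $z$ \emph{survives} in $W$ if $R_j(W)$ contains $z$ and at least one other element of $V$. In that case $z$ is not a source of $R_j(W)$. Following links backwards from $z$, we meet no source of level at most $j$ and never reach $\infty$. So we reach an element of level above $j$, and the extra factor $64$ applies in \eqref{eq:mono}.

\begin{claim}
At stage $j$ let $M=\max_a\Phi_j(a)$, and let $h(z)\leq j$. The sketches in which $z$ does not survive contribute at most $(M+1)/800$ to $\Phi_j(z)$.
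\end{claim}

\begin{proof}[Proof of the Claim]
First suppose that $z$ is suppressed in forming $R_j(W)$. Let $a$ and $b$ be its neighbors at that moment, with $a$ the heir. Replace the segment of $W$ between them by the link $a\to b$, obtaining a sketch $W'$. Then $R_j(W')=R_j(W)$. Also $g(W')=g(W)$, since only uncolored elements were removed.

Fix $W'$, $a$ and one of the two links at $a$. By \eqref{eq:last}, the corresponding values $w_j(W)$ sum to at most
\[
588\gamma\Lambda\frac{\mu(z)H(z,a)}{\mu(a)\rho(z,a)^2}\,w_j(W').
\]
Since $n_j(z)\mu(z)=\min\{1,16^{h(z)-j}\}$, we have $n_j(z)\mu(z)\leq\rho(z,a)^2n_j(a)\mu(a)$. So by \eqref{eq:F1} these sketches contribute at most
\[
1176\gamma\Lambda\sum_aH(z,a)\Phi_j(a)\leq M/800.
\]

Otherwise $z$ is the only element of $V$ left in $R_j(W)$. Then $W$ is uncolored, and both sides of $z$ collapse to $z\to\infty$. By the previous Claim these sketches contribute at most
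\[
84\gamma\,n_j(z)\mu(z)\sum_{r_1,r_2\geq1}(r_1r_2)^{-2}\leq1/800.\qedhere
\]
\end{proof}

\noindent\textbf{Coloring one level.}
At stage $j=\max h$ no element survives in any sketch. There are finitely many sketches, so $M$ is finite and $M\leq(M+1)/800$. Thus \eqref{eq:inv} holds.

Suppose that \eqref{eq:inv} holds at stage $j$. Let $\Phi^-(z)$ be the expression for $\Phi_{j-1}(z)$, evaluated before level $j$ is colored. If $h(z)\geq j$, then $n_{j-1}(z)=n_j(z)$, so $\Phi^-(z)\leq\Phi_j(z)$. If $h(z)<j$, then $n_{j-1}(z)=16n_j(z)$. Splitting the sketches according to whether $z$ survives gives
\[
\Phi^-(z)\leq16\left(\frac2{64}+\frac5{800}\right)<1.
\]
So \eqref{eq:inv} will hold at stage $j-1$ if we color level $j$ so that
\begin{equation}\label{eq:step}
\Phi_{j-1}(z)\leq\Phi^-(z)+\varepsilon_z\quad\text{for all }z,\qquad\text{where }\varepsilon_z=2^{-|h(z)-j|}.
\end{equation}

Let $k(W)$ be the number of pairs of $W$ that become fully colored in this step. If $k(W)\geq1$, then the agreement of all these pairs is a pattern of order $k(W)$ on level $j$. Write $\mathbf1_W$ for its indicator. Let $\tau_z$ be the part of $\Phi^-(z)$ coming from sketches with $k(W)\geq1$. With $g$ still referring to the old coloring, put
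\[
\Psi_z=\frac{n_{j-1}(z)}{\tau_z+\varepsilon_z}\sum_{W\ni z,\ k(W)\geq1}w_{j-1}(W)g(W)q^{k(W)}\mathbf1_W.
\]
If all $\Psi_z<1$, then \eqref{eq:step} holds.

We apply Lemma~\ref{lem:count} with $\ell=\lceil128q\rceil$. As $2q/\ell\leq1/64$, each $\Psi_z$ has cost at most $1/64$. Let $u$ have level $j$. Note that $n_{j-1}(z)\leq16\cdot4^{-j}\varepsilon_z^2$ and $n_j(u)=4^{-j}$. So the terms involving $u$ have total cost at most
\[
\frac1{64}\sum_{W\ni u}w_{j-1}(W)g(W)\sum_{z\in W}\frac{n_{j-1}(z)}{\varepsilon_z}
\leq\frac{n_j(u)}4\sum_{W\ni u}w_{j-1}(W)g(W)\sum_{z\in W}\varepsilon_z.
\]
By \eqref{eq:mono} this is at most $\Phi_j(u)/4\leq1/2$. Thus the required coloring of level $j$ exists.

\smallskip\noindent\textbf{Conclusion.}
At stage $-1$ all of $V$ is colored, $n_{-1}=1/\mu$, and $\Phi_{-1}\leq4$. View $v_1,\ldots,v_{2t}$ as a sketch $W$ with positions $1,\ldots,2t$, directing each inner link so that $J=1$ on it. Then $g(W)=q^s$. Let $Q$ be the product in \eqref{eq:core}. The link between $v_i$ and $v_{i+1}$ has weight at least $\min\{\mu(v_i),\mu(v_{i+1})\}$, and the outer links have weights $\mu(v_1)$ and $\mu(v_{2t})$. Hence
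\[
w_{-1}(W)\geq\gamma^{2t}\sqrt{\mu(v_1)\mu(v_{2t})}\,/\,Q.
\]
If $z$ is the end with the smaller value of $\mu$, then $4\geq\Phi_{-1}(z)\geq q^s\gamma^{2t}/Q$.
\end{proof}

It remains to construct fraternal weightings. We obtain them from geometric representations of low density, a notion studied in \cite{HQ}.

\begin{lemma}\label{lem:geo}
Suppose that each vertex $v$ of $G$ has a nonempty set $S_v$ in a metric space and a number $r_v>0$, with $\operatorname{diam}S_v\leq r_v$. Suppose that the sets of adjacent vertices intersect. Suppose also that for every point $p$ and all $0<r\leq R$, at most $K(R/r)^2$ vertices $v$ satisfy $r_v\geq r$ and $\dist(p,S_v)\leq R$. Then $G$ has a $\max\{64K,3^5\}$-fraternal weighting.
\end{lemma}

\begin{proof}
Put $D(v,w)=r_v+\dist(S_v,S_w)$ and
\[
\xi(v,w)=\frac{r_v}{D(v,w)},\qquad \eta(v,w)=\min\left\{1,\frac{r_w}{D(v,w)}\right\},\qquad H=\xi\eta^3,\qquad J=\xi\eta^4.
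\]
If $S_v$ meets $S_w$ and $r_v\leq r_w$, then $J(v,w)=1$. So adjacent vertices are tied.

Fix $v$, a point $p\in S_v$ and integers $i,k\geq0$. Consider the vertices $w$ with $2^{-i-1}<\xi(v,w)\leq2^{-i}$ and $2^{-k-1}<\eta(v,w)\leq2^{-k}$. With $R=2^{i+1}r_v$, they satisfy $\dist(p,S_w)\leq R$ and $r_w\geq2^{-k-2}R$. So there are at most $4^{k+2}K$ of them, and each has $H(v,w)\leq2^{-i}8^{-k}$. Summing over $i$ and $k$ gives $\sum_wH(v,w)\leq64K$.

For \eqref{eq:F2}, assume $D(u,a)\leq D(u,b)$ and write $D=D(u,b)$. Then $\dist(S_a,S_b)\leq2D$. There are three cases.

If $r_a\leq D$, then $D(a,b)\leq3D$. So $\eta(a,b)\geq\eta(u,b)/3$ and $\xi(a,b)\geq\xi(u,b)\eta(u,a)/3$. Hence $J(u,a)J(u,b)\leq3^5H(u,a)J(a,b)$.

If $D<r_a\leq r_b$, then $D(a,b)\leq3r_a$. So $J(a,b)\geq3^{-5}$, and the same inequality holds.

If $r_a>\max\{D,r_b\}$, then $D(b,a)\leq3\max\{D,r_b\}$. So $\eta(b,a)\geq1/3$ and $\xi(b,a)\geq\eta(u,b)/3$. Hence $J(u,b)\leq3^5H(u,b)J(b,a)$.
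\end{proof}

For planar graphs, the disks of a circle packing satisfy the hypotheses by an area count. For excluded minors we need two known theorems.

The first is the structure theorem of Robertson and Seymour \cite{RS}, in the form given in \cite{DMW}. For every $X$ there is $k$ such that every $X$-minor-free graph is a spanning subgraph of a graph with a tree-decomposition of the following kind. Adjacent bags intersect in cliques of size at most $k$. After deleting at most $k$ vertices, each bag induces a graph $G_0\cup G_1\cup\dots\cup G_s$ with $s\leq k$, where:
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $k$, and the \emph{vortices} $G_1,\ldots,G_s$ are pairwise disjoint;
\item each vortex has its own closed disk in the surface, these disks being disjoint, and the disk meets $G_0$ only in vertices $x_1,\ldots,x_b$ lying in this order on its boundary;
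\item the vortex meets $G_0$ exactly in $x_1,\ldots,x_b$, and has a path-decomposition $(B_1,\ldots,B_b)$ of width at most $k$ with $x_i\in B_i$.
\end{itemize}

The second is the circle packing theorem for surfaces (Thurston \cite{Thurston}; see Mohar \cite{Mohar} for all closed surfaces). Take a simple triangulation of a closed surface of negative Euler characteristic. Then the surface has a metric of curvature $-1$ in which the vertices are represented by disks with disjoint, embedded interiors. Disks of adjacent vertices touch, and the contacts around each disk occur in the cyclic order given by the triangulation.

\begin{lemma}\label{lem:minor}
For every graph $X$ there is $K$ such that every $X$-minor-free graph has a $K$-fraternal weighting.
\end{lemma}

\begin{proof}
First consider a graph $G_0\cup\dots\cup G_s$ as above. Below, $C$ denotes constants depending only on $k$. Add two handles to the surface, so that its Euler characteristic is negative. In the disk of each vortex put a new vertex adjacent to $x_1,\ldots,x_b$. Extend the embedded graph to a simple triangulation by adding vertices and edges, and take its circle packing. By Gauss--Bonnet the surface has area at most $C$. So all disks of the packing have radius at most $C$, and every ball of radius $R$ has area at most $CR^2$.

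Consider the packing disk of the new vertex of a vortex, and let $a$ be its radius. Cut its boundary into consecutive closed arcs $A_1,\ldots,A_b$ of positive length, where $A_i$ contains the point of contact with the disk of $x_i$. For a vertex $v$ of the vortex, the arcs $A_i$ with $v\in B_i$ form a single arc, of angle $\theta$ say. The \emph{tent} of $v$ consists of the points of the disk that lie on a radius to this arc, within distance $a\theta/(4\pi)$ of the boundary.

Let $S_v$ be the disk of $v$, its tent, or their union if it has both. In the last case the two sets intersect. Adjacent vertices have intersecting sets, and almost every point lies in at most $k+2$ of the sets.

Call a compact set $S$ \emph{fat of size $r$} if $\operatorname{diam}S\leq r$ and, for all $p\in S$ and $r'\leq r$, the part of $S$ within distance $r'$ of $p$ has area at least $r'^2/C$. Euclidean disks and rectangles of bounded aspect ratio are fat. By polar coordinates, each packing disk and each tent is the image of such a figure under a map that is $C$-Lipschitz, is injective on the interior, and shrinks areas by a factor of at most $C$. So disks and tents are fat. A union of two intersecting fat sets is fat, with the sum of their sizes and a larger $C$. Let $r_v$ be the size of $S_v$.

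Let $r\leq R$. If $r_v\geq r$ and $\dist(p,S_v)\leq R$, then $S_v$ has area at least $r^2/C$ inside the ball of radius $2R$ about $p$. So there are at most $C(R/r)^2$ such vertices, and Lemma~\ref{lem:geo} gives a weighting.

Next restore the at most $k$ deleted vertices. For each of them, $z$, put $J(v,z)=H(v,z)=1$ for all $v$, and $J(z,v)=H(z,v)=0$ for the vertices $v$ that were not deleted. Then \eqref{eq:F2} still holds, and the sums in \eqref{eq:F1} are bounded by a constant. Thus each bag has a weighting with a bounded constant.

Finally, root the tree-decomposition. For a vertex $v$, let $B$ be the highest bag containing it. Let $B'$ be the intersection of $B$ with its parent bag, or the empty set at the root. Define $J(v,w)$ and $H(v,w)$ as in the weighting of $B$ for $w\in B\setminus B'$, as $1$ for $w\in B'$, and as $0$ otherwise. Adjacent vertices are tied, and the sums in \eqref{eq:F1} grow by at most $k$.

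To check \eqref{eq:F2} for $u\in B\setminus B'$, we may assume $a,b\in B$. If neither is in $B'$, the inequality is inherited from $B$. If only $b$ is in $B'$, then $J(a,b)=1$. If both are in $B'$, then they are tied, because $B'$ is a clique, and $H(u,a)=H(u,b)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Take a $K$-fraternal weighting of $G$ from Lemma~\ref{lem:minor}. Consider the linear system
\[
\mu_0(w)=1+\frac1{4K}\sum_v\mu_0(v)H(v,w)+\frac1{4\Delta}\sum_{v:\,vw\in E(G)}\mu_0(v),\qquad w\in V(G).
\]
For each $v$, the coefficients of $\mu_0(v)$ on the right sum over all $w$ to at most $1/2$. So iteration converges to a solution with $\mu_0\geq1$. Round $\mu_0$ down to powers of $4$ to obtain $\mu$. Then \eqref{eq:mu} holds, and $\mu(v)\leq16\Delta\mu(w)$ for every edge $vw$.

For vertices, apply Lemma~\ref{lem:core} with $A=V(G)$ and $q=80\Delta/\gamma^2$. A repetitive path on $2t$ vertices would give $(80\Delta)^t\leq4(16\Delta)^t$, which is false. Hence $\pi_l(G)\leq\lceil128q\rceil$.

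For edges, let $V=V(G)\cup E(G)$. Map each vertex to itself, and each edge $vw$ to an end $v$ with $J(v,w)=1$. By \eqref{eq:F1}, each vertex has at most $K$ preimages. Pulling $J$, $H$ and $\mu$ back along this map gives a $K^2$-fraternal weighting of $V$, and \eqref{eq:mu} holds with $K^2$ in place of $K$. Apply Lemma~\ref{lem:core} with the corresponding $\gamma$, with $A=E(G)$ and with $q=80\Delta/\gamma^4$.

Suppose that a path $v_0\ldots v_{2t}$ with edges $e_1,\ldots,e_{2t}$ is repetitive. Consider the sequence $e_1,v_1,\ldots,e_{2t},v_{2t}$ of length $4t$. Consecutive entries are tied, and $s=t$. Each edge has the same value of $\mu$ as one of its ends, so the product in \eqref{eq:core} is at most $(16\Delta)^t$. Again $(80\Delta)^t\leq4(16\Delta)^t$, a contradiction. In both cases the required list size is $K^{O(1)}\Delta$.
\end{proof}

\end{document}
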